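\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ca}{\mathcal A}\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}\newcommand{\cl}{\mathcal L}
\newcommand{\rr}{\mathcal R}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Hoch}{\operatorname{Hoch}}
\newcommand{\ot}{\otimes}

\title{Spectral homology and the essential Hochschild cohomology of reflexive algebras}
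\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power proved that a completely distributive CSL algebra with trivial first spectral homology has trivial first essential Hochschild cohomology, and he conjectured the same in all degrees. We show that if coboundaries are closed up pointwise on the rank one operators, then the resulting cohomology is, in every degree, the dual of spectral homology with respect to a natural seminorm. In degree one this computes the essential cohomology itself. The original conjecture is false in every degree $n\ge2$, and its converse is false in every degree. The counterexamples come from an identification of essential cohomology with the dual of reduced $\ell^1$-homology for digraph algebras of bounded valence.
\end{abstract}

\section{Introduction}

The Hochschild cohomology of a finite-dimensional digraph algebra is the cohomology of a simplicial complex \cite{GS}, and it is natural to ask how much of this survives in infinite dimensions. There are computations for nest algebras \cite{Lan}, for tridiagonal algebras \cite{GHL}, and for cones, suspensions and joins \cite{GSm1,GSm2}. The work closest to ours is that of Power \cite{Pow}. To a reflexive algebra $\ca$ with completely distributive commutative invariant projection lattice (a CDCSL algebra) he attached spectral homology groups $H^{sp}_n(\ca)$. He also introduced the essential cohomology $\Hoch^n_{ess}(\ca)$, in which cocycles are taken modulo the point weak star closure of the coboundaries. His Theorem 4.1 is the case $n=1$ of the implication
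\begin{equation}\label{conj}
H^{sp}_n(\ca)=0\ \Longrightarrow\ \Hoch^n_{ess}(\ca)=0 .
\end{equation}
In Remark 4.6 of \cite{Pow} he conjectured \eqref{conj} for all $n$ and asked about the converse. We know of no later progress on either question.

Our main result extends Power's theorem to all degrees and turns it into an isomorphism. Let $\Hoch^n_{loc}(\ca)$ be defined like $\Hoch^n_{ess}(\ca)$, except that pointwise convergence is required only on the rank one operators of $\ca$. Spectral homology carries a natural seminorm, and for every CDCSL algebra we prove that
\[
\Hoch^n_{loc}(\ca)\cong\bigl(H^{sp}_n(\ca;\C),\|\cdot\|\bigr)^*\quad(n\ge1),
\qquad \Hoch^1_{loc}(\ca)=\Hoch^1_{ess}(\ca).
\]
In particular $\Hoch^1_{ess}(\ca)=0$ if and only if the seminorm vanishes on $H_1^{sp}(\ca;\C)$. The form of the statement follows Gromov's duality between bounded cohomology and the $\ell^1$-seminorm \cite{Gro}.

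The restriction to rank one operators cannot be dropped when $n\ge2$. For the digraph algebra of a partially ordered set of bounded valence we show that $\Hoch^n_{ess}$ is the dual of the reduced $\ell^1$-homology of the order complex. A contractible complex can carry a nonzero summable $n$-cycle if $n\ge2$, and so \eqref{conj} is \emph{false for every $n\ge2$}. It remains false if convergence is required only on trace class operators. Summable cycles of this kind are familiar from Gersten's work on Baumslag--Solitar groups; for summable homology in geometric group theory see \cite{AG}.

The main ingredient of the positive result is a complex whose vertices are the unit vectors of the Hilbert space and whose edges are the rank one operators of $\ca$. It lies between the spectral complex and the Hochschild complex. Power's device of partitioning the identity by a finite sublattice is used throughout, but the spectral representation theorem on which his proof rests is not needed. We also answer two further questions from \cite{Pow}, one on the definition of spectral homology (Proposition \ref{order}) and one on Schur automorphisms (Example \ref{schur}).

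Hilbert spaces are separable, cohomology has coefficients in $\ca$, and unexplained terminology is that of \cite{Dav}.

\section{Spectral invariants}

Let $\cl$ be a completely distributive commutative subspace lattice on $\ch$ and let $\ca=\operatorname{Alg}\cl$. Let $X$ be the partially ordered set of meet-irreducible elements of $\cl$ other than $I$. Since $\cl$ is distributive, these elements are prime: $LN\le x$ implies $L\le x$ or $N\le x$. Write $\xi\eta^*$ for the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$, and $\rr$ for the ideal spanned by the rank one operators of $\ca$. For $L\in\cl$ put
\[
L_-=\bigvee\{N\in\cl:L\not\le N\},\qquad L_+=\bigwedge\{N\in\cl:N\not\le L\}.
\]
We use the following known facts.
\begin{enumerate}
\item[(a)] A nonzero operator $\xi\eta^*$ is in $\ca$ if and only if $\xi\in L\ch$ and $\eta\in L_-^\perp\ch$ for some $L\in\cl$ \cite{Lon}.
\item[(b)] $\rr$ is weak star dense in $\ca$ (\cite{LL}, \cite[Chapter 23]{Dav}).
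\item[(c)] Each $L\in\cl$ equals $\bigvee\{M_+:L\not\le M\}$ \cite{Ran,Lon}, and also equals $\bigwedge\{x\in X:L\le x\}$ \cite[Section I-3]{GHK}.
\end{enumerate}

For nonzero projections write $E\prec F$ if $E\cb(\ch)F\subseteq\ca$. Equivalently, every $N\in\cl$ with $FN\ne0$ dominates $E$. This relation is transitive. Note that $L_+\cb(\ch)L^\perp\subseteq\ca$ for all $L\in\cl$.

The letter $\cf$ always denotes a finite sublattice of $\cl$ containing $0$ and $I$. Its \emph{atoms} are the minimal projections of the algebra it generates. By (a), given finitely many rank one operators $a\in\ca$, we can choose $\cf$ so that for each of them and for all atoms $Q,Q'$,
\begin{equation}\label{block}
QaQ'\ne0\ \Longrightarrow\ Q\prec Q'.
\end{equation}
For $x\in X$ put
\[
Q_\cf(x)=\Bigl(\bigwedge\{L\in\cf:L\not\le x\}\Bigr)\Bigl(\bigvee\{L\in\cf:L\le x\}\Bigr)^\perp .
\]
This is nonzero because $x$ is prime. It is the unique atom such that, for $L\in\cf$, we have $Q_\cf(x)\le L$ if and only if $L\not\le x$. It decreases as $\cf$ increases.

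Power's topology on $X$ is generated by the sets $\{x:L\le x\}$, $L\in\cl$, and their complements. Thus the sets $U_\cf(x)=\{s\in X:Q_\cf(s)=Q_\cf(x)\}$ form a neighbourhood base at $x$. A pair $(x,y)$ is a \emph{topological edge} if there are neighbourhoods $U$ of $x$ and $V$ of $y$ with $s\le t$ for all $s\in U$ and $t\in V$.

Define $x\ll y$ to mean $y_+\not\le x$. This is the way-below relation of domain theory \cite{GHK} for the reversed order on $X$, though we shall not need that. Clearly $x\ll y$ implies $x\le y$, and $x'\le x\ll y\le y'$ implies $x'\ll y'$. So $\ll$ is transitive and antisymmetric.

\begin{lemma}\label{local}
Let $Q$ be an atom of $\cf$ and let $E\le Q$ be a nonzero projection. Then there are $x\ll y$ in $X$ with $Q_\cf(x)=Q_\cf(y)=Q$ and $y^\perp E\ne0$.
\end{lemma}

\begin{proof}
Let $L$ be the least member of $\cf$ dominating $Q$, and $N$ the greatest member orthogonal to $Q$. Then $Q_\cf(s)=Q$ whenever $N\le s$ and $L\not\le s$. Let $K$ be the least member of $\cl$ dominating $E$, so that $K\le L$ and $K\not\le N$. By (c) there is $M\in\cl$ with $K\not\le M$ and $M_+\not\le N$. By (c) again there are $x,y\in X$ with
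\[
M\le y,\quad K\not\le y,\qquad N\le x,\quad M_+\not\le x .
\]
As $M_+\le y_+$ we have $x\ll y$. Hence $N\le x\le y$ and $L\not\le y$, so both points have atom $Q$. Finally $K\not\le y$ gives $y^\perp E\ne0$.
\end{proof}

\begin{lemma}\label{edges}
\begin{enumerate}
\item[(i)] If $Q_\cf(x)\prec Q_\cf(y)$ then $x\ll y$. The converse holds if $y,y_+\in\cf$.
\item[(ii)] The pair $(x,y)$ is a topological edge if and only if $x\ll y$.
\item[(iii)] For each finite $S\subseteq X$ there is a map $r:S\to X$ such that $x\ll r(x)$ for all $x\in S$, and $r(x)\ll r(x')$ whenever $x<x'$ or $x\ll x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $Q_\cf(x)\prec Q_\cf(y)$. If $N\not\le y$, then adjoining $N$ to $\cf$ shows that $Q_\cf(y)N\ne0$, so $Q_\cf(x)\le N$. Thus $Q_\cf(x)\le y_+$, and adjoining $y_+$ to $\cf$ shows that $y_+\not\le x$. Conversely, if $x\ll y$ and $y,y_+\in\cf$, then $Q_\cf(x)\le y_+$ and $Q_\cf(y)\le y^\perp$.

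(ii) If $x\ll y$ and $y,y_+\in\cf$, then (i) gives $s\ll t$ for all $s\in U_\cf(x)$ and $t\in U_\cf(y)$. Conversely, let $(x,y)$ be a topological edge. Choose $\cf$ containing $x$ so that every point of $U_\cf(x)$ is below $y$. Lemma \ref{local} gives $s\ll t$ in $U_\cf(x)$, and then $x\le s\ll t\le y$.

(iii) Define $r$ from the top of $S$ downwards. Suppose that $r(x')$ is defined for all $x'>x$, and note that $x\ll r(x')$. If $x\ll x$ put $r(x)=x$. Otherwise let $\cf$ contain $x$ and all the $r(x')_+$, take $s\ll t$ in $U_\cf(x)$, and put $r(x)=t$. Then $x\le s\ll t$. Also $r(x')_+\not\le t$, because $r(x')_+\not\le x$.
\end{proof}

\section{Spectral homology and Hochschild chains}

For a set $W$ with a transitive relation, let $C_n(W)$ have as a basis the tuples $(w_0,\dots,w_n)$ in which each entry is related to the next. The boundary $\partial$ is the usual alternating sum. Coefficients are complex, except in Proposition \ref{order}. We use two standard facts.

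First, if $f,g:W\to W'$ preserve the relations and $f(w)$ is related to $g(w)$ for every $w$, then $f_*$ and $g_*$ are chain homotopic. The homotopy is the \emph{prism}
\[
(w_0,\dots,w_n)\mapsto\sum_i(-1)^i(fw_0,\dots,fw_i,gw_i,\dots,gw_n).
\]

Second, if the relation is antisymmetric, then the tuples without repetition span the simplicial chain complex of the complex $\Delta(W)$ of finite totally ordered subsets, and this subcomplex has the same homology as $C_*(W)$. Indeed, the chain map which kills tuples with a repetition is a homotopy inverse to the inclusion, by the acyclic carrier theorem. The tuples drawn from a fixed finite totally ordered set form an acyclic complex, contracted by prefixing the least element whenever this is admissible.

Power defines $H^{sp}_*(\ca)$ as the integral homology of the complex whose simplices are the finite sets of points pairwise joined by topological edges. By Lemma \ref{edges}(ii) this complex is $\Delta(X,\ll)$. We write $H_n^{sp}(\ca;\C)=H^{sp}_n(\ca)\ot\C$. The next result answers the question raised after Definition 3.2 of \cite{Pow}.

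\begin{proposition}\label{order}
The inclusion $\Delta(X,\ll)\subseteq\Delta(X,\le)$ induces an isomorphism on integral homology.
\end{proposition}

\begin{proof}
Take $r$ as in Lemma \ref{edges}(iii), defined on the vertices of the chains in question. If $z$ is a simplicial cycle of $(X,\le)$, then $r_*z$ is a cycle of $(X,\ll)$, and the prism makes it homologous to $z$. If $z$ is a simplicial cycle of $(X,\ll)$ and $z=\partial w$ for a simplicial chain $w$ of $(X,\le)$, then in $C_*(X,\ll)$ the prism makes $z$ homologous to $r_*z=\partial r_*w$.
\end{proof}

An $n$-cochain is a bounded $n$-linear map $\ca^n\to\ca$. It is \emph{normal} if it is separately weak star continuous. Write $d$ for the Hochschild coboundary and $Z^n$ for the space of normal cocycles.

\begin{definition}
Let $B^n_{ess}$ be the set of $\phi\in Z^n$ for which there is a net of normal cochains $\psi_i$ with $d\psi_i(a_1,\dots,a_n)\to\phi(a_1,\dots,a_n)$ weak star for all $a_1,\dots,a_n\in\ca$. Define $B^n_{loc}$ in the same way with $a_1,\dots,a_n\in\rr$. Put
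\[
\Hoch^n_{ess}(\ca)=Z^n/B^n_{ess},\qquad \Hoch^n_{loc}(\ca)=Z^n/B^n_{loc}.
\]
\end{definition}

The predual $\ca_*$ is a bimodule under $(a\omega a')(t)=\omega(a'ta)$. For $\mathcal J=\ca$ or $\rr$ let $D_n(\mathcal J)$ be the algebraic tensor product $\ca_*\ot\mathcal J^{\ot n}$. It pairs with cochains by $\langle\phi,\omega\ot a_1\ot\dots\ot a_n\rangle=\omega(\phi(a_1,\dots,a_n))$. The transpose of $d$ is the Hochschild boundary
\begin{align*}
b(\omega\ot a_1\ot\dots\ot a_n)={}&\omega a_1\ot a_2\ot\dots\ot a_n
+\sum_{i=1}^{n-1}(-1)^i\omega\ot\dots\ot a_ia_{i+1}\ot\dots\ot a_n\\
&+(-1)^na_n\omega\ot a_1\ot\dots\ot a_{n-1}.
\end{align*}

\begin{lemma}\label{dual}
A cocycle $\phi\in Z^n$ is in $B^n_{ess}$ if and only if it annihilates all cycles of $D_n(\ca)$. It is in $B^n_{loc}$ if and only if it annihilates all cycles of $D_n(\rr)$.
\end{lemma}

\begin{proof}
The functionals continuous for the relevant topology are given by the elements of $D_n(\mathcal J)$. The normal cochains $\omega_1(a_1)\cdots\omega_{n-1}(a_{n-1})a$, with $\omega_i\in\ca_*$ and $a\in\ca$, separate the points of $D_{n-1}(\mathcal J)$. So $c\in D_n(\mathcal J)$ annihilates the coboundaries of all normal cochains exactly when $bc=0$. Now apply the bipolar theorem.
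\end{proof}

In particular $B^n_{ess}$ and $B^n_{loc}$ do not change if the $\psi_i$ are allowed to be arbitrary multilinear maps.

Let $\Omega$ be the set of unit vectors of $\ch$, with the transitive relation $\xi\prec\eta$ if $\xi\eta^*\in\ca$. Put $\omega_{\xi,\eta}(t)=\langle t\xi,\eta\rangle$. The formula
\[
j(\xi_0,\dots,\xi_n)=\omega_{\xi_n,\xi_0}\ot\xi_0\xi_1^*\ot\dots\ot\xi_{n-1}\xi_n^*
\]
defines a chain map $j:C_*(\Omega)\to D_*(\rr)$, since the $i$th term of $b$ deletes $\xi_i$. For a cochain $\phi$ put $\hat\phi(z)=\langle\phi,jz\rangle$, so that
\[
\hat\phi(\xi_0,\dots,\xi_n)=\langle\phi(\xi_0\xi_1^*,\dots,\xi_{n-1}\xi_n^*)\xi_n,\xi_0\rangle .
\]

Now let $z$ be a cycle of $(X,\ll)$ with vertex set $S$. Call $\cf$ \emph{adapted} to $z$ if, for some $r$ as in Lemma \ref{edges}(iii), it contains $y$ and $y_+$ for all $y\in S\cup r(S)$. For such an $\cf$ choose unit vectors $\xi(x)\in Q_\cf(x)\ch$. By Lemma \ref{edges}(i) the map $\xi:S\to\Omega$ preserves the relations. We call the cycle $\xi_*z$ a \emph{lift} of $z$.

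Any two lifts are homologous. For a fixed $\cf$, choose unit vectors $\zeta(x)\in Q_\cf(r(x))\ch$. Then $\zeta$ preserves the relations and $\xi(x)\prec\zeta(x)$, so every lift is homologous to $\zeta_*z$. For two adapted lattices, a lift for the lattice they generate is a lift for both. Taking $\cf$ large enough shows that lifting is linear on homology classes and sends boundaries to boundaries. Composing with $j$ we obtain a canonical linear map
\[
\iota:H^{sp}_n(\ca;\C)\to H_n(D_*(\rr)).
\]

\begin{definition}
For $h\in H^{sp}_n(\ca;\C)$ let $\|h\|$ be the infimum of the projective tensor norms of the cycles in the class $\iota(h)$. For an $n$-cocycle $\phi$ put $\kappa(\phi)(h)=\langle\phi,\iota(h)\rangle$.
\end{definition}

Thus $|\kappa(\phi)(h)|\le\|\phi\|\,\|h\|$. Also $\|h\|$ is at most the $\ell^1$-norm of any simplicial cycle representing $h$.

\section{The Main Result}

\begin{theorem}\label{main}
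Let $\ca$ be a CDCSL algebra and let $n\ge1$.
\begin{enumerate}
\item[(i)] The map $\kappa$ induces an isometric isomorphism of $\Hoch^n_{loc}(\ca)$, with the quotient norm, onto the space of bounded linear functionals on $(H^{sp}_n(\ca;\C),\|\cdot\|)$.
\item[(ii)] $\Hoch^1_{ess}(\ca)=\Hoch^1_{loc}(\ca)$. Moreover, every $\delta\in Z^1$ with $\kappa(\delta)=0$ is the pointwise strong limit of a bounded sequence of inner derivations.
\end{enumerate}
\end{theorem}

\begin{corollary}
For all $n\ge1$ we have $\dim\Hoch^n_{loc}(\ca)\le\operatorname{rank}H_n^{sp}(\ca)$ when this rank is finite. In particular $\Hoch^n_{loc}(\ca)=0$ if $H^{sp}_n(\ca)$ is a torsion group. Also $\Hoch^1_{ess}(\ca)=0$ if and only if $\|h\|=0$ for all $h\in H_1^{sp}(\ca;\C)$.
\end{corollary}

Fix a masa $\cc$ of $\cb(\ch)$ containing $\cl$, so that $\cc\subseteq\ca$. We use the averaging theorem of Johnson, Kadison and Ringrose (\cite[Theorem 4.1]{JKR}; see also \cite{Lyk}). It says that a bounded cocycle of a Banach algebra, with values in a dual bimodule, differs by the coboundary of a bounded cochain from a cocycle which vanishes whenever one argument lies in a given closed amenable subalgebra. We apply this to $\cc$ and call the resulting cocycles \emph{reduced}. By the cocycle identity a reduced cocycle is \emph{modular}: elements of $\cc$ may be moved between adjacent arguments and taken out at either end. Reduction does not change the values of a cocycle on Hochschild cycles.

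\begin{lemma}\label{vectors}
If $\phi$ is a reduced $n$-cocycle with $\kappa(\phi)=0$, then $\hat\phi(z)=0$ for every cycle $z\in C_n(\Omega)$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of $z$. Choose $\cf$ so that \eqref{block} holds for all the operators $\xi\eta^*$ with $\xi\prec\eta$ in $V$. By Lemma \ref{local} and a maximality argument there are orthogonal projections $E_1,E_2,\dots$ in $\cc$ with sum $I$, atoms $Q_k$ of $\cf$, and points $x_k\ll y_k$ of $X$ such that
\[
E_k\le Q_ky_k^\perp,\qquad Q_\cf(x_k)=Q_k .
\]
Put $G_N=E_1+\dots+E_N$. For large $N$ let $z_N$ be obtained from $z$ by replacing each vertex $\xi$ by $G_N\xi/\|G_N\xi\|$. Since $\phi$ is bounded, $\hat\phi(z_N)\to\hat\phi(z)$. So it suffices to show that $\hat\phi(z_N)=0$.

Let $W=\{(\xi,k):\xi\in V,\ k\le N,\ E_k\xi\ne0\}$, and relate $(\xi,k)$ to $(\eta,l)$ if $\xi\prec\eta$. In that case $Q_k\prec Q_l$ by \eqref{block}. Put
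\[
p(\xi,k)=\frac{\|E_k\xi\|^2}{\|G_N\xi\|^2},\qquad g(\xi,k)=\frac{E_k\xi}{\|E_k\xi\|},\qquad f(\xi,k)=x_k .
\]
The map $g:W\to\Omega$ preserves the relations, and so does $f:W\to(X,\ll)$, by Lemma \ref{edges}(i). Since $\sum_kp(\xi,k)=1$, the formula
\[
(\xi_0,\dots,\xi_n)\mapsto\sum_{k_0,\dots,k_n}p(\xi_0,k_0)\cdots p(\xi_n,k_n)\,\bigl((\xi_0,k_0),\dots,(\xi_n,k_n)\bigr)
\]
defines a chain map $C_*(V)\to C_*(W)$. Let $w$ be the image of $z$.

Each vertex of a tuple occurs twice in the formula for $\hat\phi$. Expand both occurrences using $G_N\xi/\|G_N\xi\|=\sum_kp(\xi,k)^{1/2}g(\xi,k)$. By modularity the terms in which the two occurrences have different indices $k$ vanish. Hence $\hat\phi(z_N)=\hat\phi(g_*w)$.

Choose $\cf'\supseteq\cf$ which is adapted to the cycle $f_*w$ and contains $(y_k)_+$ for $k\le N$. Choose unit vectors $\zeta(x)\in Q_{\cf'}(x)\ch$ for $x\in f(W)$. Then $\zeta(x_k)\in Q_k(y_k)_+\ch$, while $g(\xi,k)\in y_k^\perp\ch$. So $\zeta f$ preserves the relations, and $\zeta f(\xi,k)\prec g(\xi,k)$. By the prism, $g_*w$ is homologous to $\zeta_*f_*w$, which is a lift of $f_*w$. Therefore $\hat\phi(g_*w)=\kappa(\phi)([f_*w])=0$.
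\end{proof}

\begin{lemma}\label{higher}
Let $n\ge2$, and let $\phi$ be a reduced $n$-cocycle such that $\hat\phi$ vanishes on the cycles of $C_n(\Omega)$. Then $\phi$ annihilates every cycle $c\in D_n(\rr)$.
\end{lemma}

\begin{proof}
Write $c$ as a finite sum of tensors whose entries in $\rr$ have rank one. Choose $\cf$, with atoms $Q_1,\dots,Q_m$, so that \eqref{block} holds for these entries. The map
\[
\Pi(\omega\ot a_1\ot\dots\ot a_k)=\sum_{p_0,\dots,p_k}Q_{p_k}\omega Q_{p_0}\ot Q_{p_0}a_1Q_{p_1}\ot\dots\ot Q_{p_{k-1}}a_kQ_{p_k}
\]
commutes with each term of $b$. So $\Pi c$ is a cycle, and $\langle\phi,\Pi c\rangle=\langle\phi,c\rangle$ by modularity.

Choose finite-dimensional subspaces $V_p\subseteq Q_p\ch$ so that every block $Q_paQ_q$ of an entry $a$ lies in $F_{pq}=\operatorname{span}\{\xi\eta^*:\xi\in V_p,\ \eta\in V_q\}$. For $k\ge1$ put
\[
\ce_k=\bigoplus_{Q_{p_0}\prec\dots\prec Q_{p_k}}Q_{p_k}\ca_*Q_{p_0}\ot F_{p_0p_1}\ot\dots\ot F_{p_{k-1}p_k}\ \subseteq D_k(\rr).
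\]
Then $\Pi c\in\ce_n$ and $b\ce_n\subseteq\ce_{n-1}$. As $k\ge1$ we have $Q_{p_0}\prec Q_{p_k}$. So the first tensor factor is identified, through the trace pairing, with the space of all trace class operators $T=Q_{p_k}TQ_{p_0}$.

Let $G$ be the projection onto $\bigoplus V_p$, and let $\Gamma:\ce_k\to\ce_k$ replace $T$ by $GTG$. Since $G$ commutes with every $F_{pq}$, and since $n-1\ge1$, we have $b\Gamma=\Gamma b$ on $\ce_n$. Thus $\Gamma\Pi c$ is a cycle. It tends to $\Pi c$ in the projective norm as the spaces $V_p$ increase. It therefore suffices to show that $\langle\phi,\Gamma\Pi c\rangle=0$.

Regrouping the tensor factors gives
\[
\Gamma\ce_k\cong\bigoplus_{Q_{p_0}\prec\dots\prec Q_{p_k}}F_{p_0p_0}\ot\dots\ot F_{p_kp_k},
\]
and here $j(\xi_0,\dots,\xi_k)$, with $\xi_i\in V_{p_i}$, corresponds to $\xi_0\xi_0^*\ot\dots\ot\xi_k\xi_k^*$. Choose sets $W_p$ of unit vectors such that $\{\xi\xi^*:\xi\in W_p\}$ is a basis of $F_{pp}$. Let $W=\bigcup W_p$, with the elements of $W_p$ related to those of $W_q$ when $Q_p\prec Q_q$. Then $j:C_k(W)\to\Gamma\ce_k$ is a bijection for $k=n$ and for $k=n-1$. Hence $\Gamma\Pi c=jz$ for a cycle $z\in C_n(W)\subseteq C_n(\Omega)$, and $\langle\phi,\Gamma\Pi c\rangle=\hat\phi(z)=0$.
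\end{proof}

In degree one the conclusion is stronger.

\begin{lemma}\label{one}
Let $\delta$ be a normal reduced derivation such that $\hat\delta$ vanishes on the cycles of $C_1(\Omega)$. Then $\delta$ is the pointwise strong limit of a sequence of inner derivations of norm at most $2\|\delta\|$.
\end{lemma}

\begin{proof}
By hypothesis there is a function $g$ on $\Omega$ such that
\begin{equation}\label{g}
\langle\delta(\xi\eta^*)\eta,\xi\rangle=g(\xi)-g(\eta)\qquad(\xi\prec\eta).
\end{equation}
Let $L\in\cl$ be such that $L$ and $L_-^\perp$ are nonzero, and fix unit vectors $\xi_0\in L\ch$ and $\eta_0\in L_-^\perp\ch$. By modularity, $\xi\mapsto\delta(\xi\eta_0^*)\eta_0$ and $\eta\mapsto\delta(\xi_0\eta^*)^*\xi_0$ are bounded operators on $L\ch$ and $L_-^\perp\ch$ respectively, and they commute with $\cc$. So for $E=L$ and for $E=L_-^\perp$, \eqref{g} gives $f_E\in\cc E$ with $g(\xi)=\langle f_E\xi,\xi\rangle$ for all unit vectors $\xi\in E\ch$.

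Identify $\cc$ with $L^\infty(\mu)$ acting on $L^2(\mu)$. The functions $f_E$ agree on overlaps, because they represent the same function $g$. By (a) and (b), countably many of the projections $E$ have supremum $I$. Hence there is a finite measurable function $f$ with $fE=f_E$ for every $E$.

Polarising \eqref{g} in $\xi$ and in $\eta$ gives $\delta(a)=f_La-af_{L_-^\perp}$ for rank one operators $a=LaL_-^\perp$. Let $G_k\in\cc$ be the projection of the set $\{|f|\le k\}$. Then
\begin{equation}\label{f}
G_k\delta(a)G_k=[fG_k,\,G_kaG_k]
\end{equation}
for $a\in\rr$. By (b) and normality this holds for all $a\in\ca$.

Complex conjugation $J$ on $L^2(\mu)$ commutes with $\cl$, so $J\ca J=\ca$. The derivation $a\mapsto J\delta(JaJ)J$ has norm $\|\delta\|$ and satisfies \eqref{f} with $\bar f$ in place of $f$. So $\delta=\delta_1+i\delta_2$, where $\delta_1,\delta_2$ have norm at most $\|\delta\|$ and satisfy \eqref{f} for real functions $f_1,f_2$. With $u_t=e^{itf_1}\in\cc$ and $t>0$ we have
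\[
\frac1{it}[u_t,a]=\frac1t\int_0^tu_s\,\delta_1(a)\,u_{t-s}\,ds .
\]
Indeed, after compression by $G_k$ this follows from \eqref{f} by differentiating $u_sG_kaG_ku_{t-s}$ in $s$, and $G_k\to I$ strongly. The right side has norm at most $\|\delta\|\,\|a\|$ and tends strongly to $\delta_1(a)$ as $t\to0$. The same argument applies to $\delta_2$.
\end{proof}

The last lemma adapts the extension argument of \cite[Section 2]{JKR}.

\begin{lemma}\label{extend}
Every bounded $n$-linear map $\rr^n\to\ca$ extends to a normal cochain of the same norm.
\end{lemma}

\begin{proof}
Let $\ck$ be the norm closure of $\rr$. It is a subspace of the compact operators, so by (b) we have $\ck^{**}=\ca$ and $\ck^*=\ca_*$. Every closed subspace of the compact operators is an $M$-ideal in its bidual, and consequently has a weakly sequentially complete dual \cite[Sections III.1 and IV.2]{HWW}. Since $\ck^*$ is separable, bounded sequences in $\ck$ have weakly Cauchy subsequences. So every bounded operator $\ck\to\ck^*$ is weakly compact. It follows that every bounded bilinear form on $\ck$ has a separately normal extension to $\ca$.

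Now extend a bounded $n$-linear form on $\ck$ by weak star continuity, one variable at a time. This preserves the norm. It also preserves normality in each variable already treated. To see this, fix all variables except an old one and the new one. The resulting bilinear form agrees with the separately normal extension of its restriction to $\ck\times\ck$, first on $\ca\times\ck$ and then on $\ca\times\ca$.

Apply this to the composition of the given map with each $\omega\in\ca_*$. Separately normal extensions are unique, so they depend linearly on $\omega$ and define the required cochain.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{main}.}
If $\phi\in B^n_{loc}$ then $\kappa(\phi)=0$, by Lemma \ref{dual}. Conversely, let $\phi\in Z^n$ satisfy $\kappa(\phi)=0$, and let $\phi'$ be a reduction of $\phi$. Lemma \ref{vectors} applies to $\phi'$.

If $n\ge2$, then $\phi\in B^n_{loc}$ by Lemmas \ref{higher} and \ref{dual}. If $n=1$, then $\phi-\phi'$ is inner, so $\phi'$ is normal. By Lemma \ref{one}, $\phi$ is a pointwise strong limit of a bounded sequence of inner derivations. Thus $\phi\in B^1_{ess}\subseteq B^1_{loc}$. This proves (ii), and shows that the kernel of $\kappa$ on $Z^n$ is $B^n_{loc}$.

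Let $\chi$ be a bounded functional on $H^{sp}_n(\ca;\C)$. Apply the Hahn--Banach theorem in $D_n(\rr)/bD_{n+1}(\rr)$, with the quotient of the projective norm. We obtain a functional on $D_n(\rr)$ of norm at most $\|\chi\|$ which vanishes on boundaries and has the value $\chi(h)$ on $\iota(h)$. This functional is an $n$-linear map $\rr^n\to\ca$. Let $\phi$ be its extension from Lemma \ref{extend}. Then $d\phi$ is normal and vanishes on $\rr^{n+1}$, so $d\phi=0$ by (b). Thus $\phi\in Z^n$, $\kappa(\phi)=\chi$ and $\|\phi\|\le\|\chi\|$. Since $\kappa$ is contractive, (i) follows.\hfill$\Box$

\section{Digraph algebras of bounded valence}

Let $P$ be a countable partially ordered set. Let $A(P)$ be the algebra of operators $a$ on $\ell^2(P)$ whose matrix entries $a(x,y)$ vanish unless $x\le y$. Its invariant projections correspond to the decreasing subsets of $P$, so it is a CDCSL algebra. Write ${\uparrow}x=\{y:y\ge x\}$.

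A proper decreasing set is meet-irreducible exactly when its complement is downward directed. If $P$ has finite height, these complements are the sets ${\uparrow}x$, and so $X\cong P$. By Proposition \ref{order} we then have $H^{sp}_*(A(P))=H_*(\Delta(P))$.

Say that $P$ has \emph{bounded valence} if for some $N$ each point is comparable with at most $N$ points. Let $\ell^1_n(P)$ and $\ell^\infty_n(P)$ be the spaces of summable and of bounded functions on the chains $x_0<\dots<x_n$. The \emph{reduced $\ell^1$-homology} $\overline H^{(1)}_n(P)$ is the space of cycles in $\ell^1_n(P)$ modulo the norm closure of $\partial\ell^1_{n+1}(P)$.

\begin{theorem}\label{l1}
If $P$ has bounded valence, then $\Hoch^n_{ess}(A(P))\cong\overline H^{(1)}_n(P)^*$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Put $\ca=A(P)$ and $\cc=\ell^\infty(P)$. On $\ca$ the operator norm is equivalent to the supremum of the moduli of the entries, and $\ca_*$ is the corresponding $\ell^1$ space. For $u\in\ell^\infty_n(P)$ define
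\[
\phi_u(a_1,\dots,a_n)=\sum_{x_0<\dots<x_n}u(x_0,\dots,x_n)\,a_1(x_0,x_1)\cdots a_n(x_{n-1},x_n)\,e_{x_0x_n},
\]
where the $e_{xy}$ are the matrix units. By bounded valence $\phi_u$ is a normal cochain, and $u\mapsto\phi_u$ is injective and is continuous from the weak star topology to the point weak star topology. Evaluation on matrix units gives $d\phi_u=\phi_{\partial^*u}$, as in \cite{GS}. Each $e_{xx}a$ is a finite combination of matrix units. So modularity shows that every reduced cocycle is $\phi_u$ for some $u$ with $\partial^*u=0$.

The main step is to represent summable chains by \emph{finite} sums of tensors. Each point of $P$ shares a lower bound with at most $N^2$ points. So there is a colouring of $P$ by finitely many colours which is injective on each set ${\uparrow}x$. Let $\pi(x)$ be the set of colours of ${\uparrow}x$, with the order transported from ${\uparrow}x$. The set $\pi(P)$ is finite. Order it by putting $s\le t$ if $t$ is the ordered set of all elements of $s$ above some given one. Then
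\begin{equation}\label{cover}
\pi\text{ maps }{\uparrow}x\text{ bijectively onto }{\uparrow}\pi(x)\text{ for each }x\in P.
\end{equation}
For $s<t$ let $v_{st}\in\ca$ be the sum of the $e_{xy}$ with $x<y$, $\pi(x)=s$ and $\pi(y)=t$. By \eqref{cover} we have $v_{st}v_{tt'}=v_{st'}$. For $z\in\ell^1_n(P)$ define
\[
c(z)=\sum_{s_0<\dots<s_n}\omega_s\ot v_{s_0s_1}\ot\dots\ot v_{s_{n-1}s_n},\qquad
\omega_s(a)=\sum_{x\text{ over }s}z(x)\,a(x_0,x_n).
\]
Here $s=(s_0,\dots,s_n)$, and a chain $x=(x_0,\dots,x_n)$ is over $s$ if $\pi(x_i)=s_i$ for all $i$. The first sum is finite, so $c(z)\in D_n(\ca)$. For $x$ over $s$ and $a\in\ca$, \eqref{cover} gives
\[
(v_{s_0s_1}a)(x_0,x_n)=a(x_1,x_n),\qquad (av_{s_{n-1}s_n})(x_0,x_n)=a(x_0,x_{n-1}).
\]
In the second identity we use that $a(x_0,y)\ne0$ forces $y\ge x_0$. These identities, together with $v_{st}v_{tt'}=v_{st'}$, show term by term that $bc(z)=c(\partial z)$. Also by \eqref{cover},
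\begin{equation}\label{pair}
\langle\phi_u,c(z)\rangle=\sum_xu(x)z(x).
\end{equation}

For $\phi\in Z^n$ the functional $z\mapsto\langle\phi,c(z)\rangle$ is bounded and vanishes on boundaries. It therefore defines an element $\Lambda(\phi)$ of $\overline H^{(1)}_n(P)^*$. By Lemma \ref{dual}, $\Lambda$ vanishes on $B^n_{ess}$. By \eqref{pair} and the Hahn--Banach theorem, $\Lambda$ is onto.

Suppose that $\Lambda(\phi)=0$, and let $\phi_u$ be a reduction of $\phi$. By \eqref{pair}, $u$ annihilates the kernel of $\partial$, so $u$ is in the weak star closure of the range of $\partial^*$. Hence $\phi_u\in B^n_{ess}$, and then $\phi\in B^n_{ess}$ by Lemma \ref{dual}.
\end{proof}

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(i)] For each $n\ge2$ there is a CDCSL algebra $\ca$ with $H^{sp}_k(\ca)=0$ for all $k\ge1$ and $\Hoch^n_{ess}(\ca)\ne0$.
\item[(ii)] For each $n\ge1$ there is a CDCSL algebra $\ca$ with $H^{sp}_n(\ca)=\Z$ and $\Hoch^n_{ess}(\ca)=0$.
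\end{enumerate}
\end{theorem}

\begin{proof}
Fix $m\ge1$ and an oriented triangulated $m$-sphere. Triangulate the mapping cylinder of a degree two self-map of this sphere, keeping the given triangulation at both ends. We obtain a finite complex $M$ of dimension $m+1$ containing disjoint copies $S^-,S^+$ of the sphere, such that $S^-$ is a deformation retract of $M$ and $[S^+]=2[S^-]$.

Take copies $M_0,M_1,\dots$ of $M$, and identify $S^+$ in $M_k$ with $S^-$ in $M_{k+1}$. Call the union $Y$, and write $S_k$ for the copy of $S^-$ in $M_k$. Each $M_0\cup\dots\cup M_k$ deformation retracts onto $S_0$. So $H_m(Y)=\Z$, generated by $S_0$. The space $K$ obtained by attaching a cone $D$ on $S_0$ has trivial reduced homology.

The cells of $Y$, or of $K$, ordered by inclusion, form a partially ordered set of bounded valence whose order complex is the barycentric subdivision. We work in this subdivision, and use the symbols $S_k$ and $D$ also for the fundamental chains, with $\partial D=S_0$. There are chains $T_k$ in $M_k$, all copies of one chain in $M$, with $\partial T_k=S_{k+1}-2S_k$.

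(i) Let $m=n-1$ and let $P$ be the set of cells of $K$. Then $H^{sp}_k(A(P))=0$ for $k\ge1$. The chain
\[
z=D+\sum_{k\ge0}2^{-k-1}T_k
\]
is summable and nonzero, and
\[
\partial z=S_0+\sum_{k\ge0}\bigl(2^{-k-1}S_{k+1}-2^{-k}S_k\bigr)=0 .
\]
There are no simplices of dimension $n+1$, so $\overline H^{(1)}_n(P)\ne0$. Now apply Theorem \ref{l1}.

(ii) Let $m=n$ and let $P$ be the set of cells of $Y$, so that $H_n^{sp}(A(P))=\Z$. Let $z$ be a summable $n$-cycle, and let $z_k$ be its part on $M_0\cup\dots\cup M_{k-1}$. Then $\partial z_k=-\partial(z-z_k)$ is a reduced $(n-1)$-cycle supported on the $n$-sphere $S_k$, and its norm tends to $0$. So $\partial z_k=\partial w_k$ for a chain $w_k$ on $S_k$ with $\|w_k\|_1\le C\|\partial z_k\|_1$, where $C$ does not depend on $k$. Thus $z$ is the limit of the finite cycles $z_k-w_k$.

Every finite cycle is homologous to a multiple of $S_0$. Moreover $S_0$ is homologous to $2^{-k}S_k$, which tends to $0$ in norm. Hence $\overline H^{(1)}_n(P)=0$, and Theorem \ref{l1} applies.
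\end{proof}

\begin{remark}
In (i) the cocycle can be written down. For any $n$-simplex $x_0<\dots<x_n$ of $D$, take
\[
\phi(a_1,\dots,a_n)=a_1(x_0,x_1)\cdots a_n(x_{n-1},x_n)\,e_{x_0x_n}.
\]
Then $\langle\phi,c(z)\rangle=\pm1$. By Theorem \ref{main}, $\phi$ is a limit of coboundaries on the rank one operators. It is not such a limit on the trace class operators of $A(P)$, as we now show.

Let $l(x)$ be the least $k\ge0$ such that the cell $x$ lies in $D\cup M_0\cup\dots\cup M_k$. Put $g(x)=\exp(\epsilon\,l(x)\dim x)$, where $0<n\epsilon<\log2$. In the definition of $c(z)$, multiply the $(x,y)$ entry of each $v_{st}$ by $g(x)/g(y)$, and multiply each term of $\omega_s$ by $g(x_n)/g(x_0)$. The functionals remain summable, since $|z(x)|\le C2^{-l(x_n)}$. The weights cancel in the proofs of $bc(z)=0$ and of \eqref{pair}. For $x<y$ we have $g(x)/g(y)\le e^{-\epsilon l(x)}$, so the new operators $v_{st}$ are of trace class. Thus $\phi$ is nonzero on a Hochschild cycle with trace class entries.
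\end{remark}

\section{Final Remarks}

A Schur automorphism is one which fixes a masa elementwise. It is quasispatial, in the sense of Gilfeather and Moore \cite{GM}, if it is implemented by a closed injective operator with dense domain and dense range. Power showed that all Schur automorphisms are quasispatial when $H_1^{sp}(\ca)=0$, and he suggested in \cite[Remark 4.6]{Pow} that the converse may hold. It does not.

\begin{example}\label{schur}
Let $B$ consist of points $a_i<b_j$, for $i,j\in\mathbb N$, and let $Z$ be the 4-cycle $p,p'<q,q'$. Form $B'$ from a copy of $B$ by replacing each edge by a zigzag $a_i<c_{ij}>d_{ij}<b_j$. Let $f:B'\to B$ fix $a_i$ and $b_j$ and send $c_{ij},d_{ij}$ to $b_j$. This is a homotopy equivalence. Let $g:B'\to Z$ send the zigzag to $p<q'>p'<q$ if $i\le j$, and to $p,q,q,q$ otherwise.

Let $P$ be the disjoint union of $B'$, $B$ and $Z$, where in addition $x\in B'$ is below $y$ if $f(x)\le y$ in $B$ or $g(x)\le y$ in $Z$. Since $f$ is a homotopy equivalence, $\Delta(B'\cup B)$ deformation retracts onto $\Delta(B')$. Also $\Delta(B'\cup Z)$ deformation retracts onto the circle $\Delta(Z)$. So $H^{sp}_1(A(P))=\Z$.

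The only masa in $A(P)$ is $\ell^\infty(P)$. A Schur automorphism $\alpha$ therefore multiplies the matrix entries by a $\C^*$-valued cocycle $\sigma(x,y)$. Automorphisms of CSL algebras are bounded \cite{GM}, so $|\sigma|$ is bounded above and away from $0$. Let $\lambda$ be the product of $\sigma$ around the circle, suitably oriented. By the choice of $g$ there are nonzero scalars $s_i,t_j$ such that $\sigma(a_i,b_j)$ equals $\lambda s_it_j$ for $i\le j$ and $s_it_j$ for $i>j$. The sequences $|s_i|$ and $|t_j|$ are then bounded above and away from $0$. Since triangular truncation is unbounded, $\lambda=1$. Hence $\sigma(x,y)=h(x)/h(y)$ for some $h:P\to\C^*$, and multiplication by $h$ implements $\alpha$. So every Schur automorphism of $A(P)$ is quasispatial.
\end{example}

Two problems remain open. For $n\ge2$ we have computed $\Hoch^n_{ess}$ only for digraph algebras of bounded valence. For a general CDCSL algebra, Theorem \ref{main} determines its quotient $\Hoch^n_{loc}$, and Theorem \ref{counter} shows that the kernel of the quotient map is not controlled by spectral homology. One would like to describe this kernel by a suitable completion of the spectral complex. Secondly, complete distributivity is essential to our method, which depends on the density of $\rr$. Power's problem of finding a spectral homology for arbitrary CSL algebras is not addressed here.

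\begin{thebibliography}{99}
\bibitem{AG} D. J. Allcock and S. M. Gersten, A homological characterization of hyperbolic groups, \emph{Invent. Math.} 135 (1999), 723--742.
\bibitem{Dav} K. R. Davidson, \emph{Nest Algebras}, Pitman Research Notes in Mathematics 191, Longman, 1988.
\bibitem{GS} M. Gerstenhaber and S. D. Schack, Simplicial cohomology is Hochschild cohomology, \emph{J. Pure Appl. Algebra} 30 (1983), 143--156.
\bibitem{GHK} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.
\bibitem{GHL} F. Gilfeather, A. Hopenwasser and D. R. Larson, Reflexive algebras with finite width lattices: tensor products, cohomology, compact perturbations, \emph{J. Funct. Anal.} 55 (1984), 176--199.
\bibitem{GM} F. Gilfeather and R. L. Moore, Isomorphisms of certain CSL algebras, \emph{J. Funct. Anal.} 67 (1986), 264--291.
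\bibitem{GSm1} F. L. Gilfeather and R. R. Smith, Cohomology for operator algebras: cones and suspensions, \emph{Proc. London Math. Soc.} 65 (1992), 175--198.
\bibitem{GSm2} F. L. Gilfeather and R. R. Smith, Cohomology for operator algebras: joins, \emph{Amer. J. Math.} 116 (1994), 541--561.
\bibitem{Gro} M. Gromov, Volume and bounded cohomology, \emph{Publ. Math. IH\'ES} 56 (1982), 5--99.
\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Mathematics 1547, Springer, 1993.
\bibitem{JKR} B. E. Johnson, R. V. Kadison and J. R. Ringrose, Cohomology of operator algebras III: reduction to normal cohomology, \emph{Bull. Soc. Math. France} 100 (1972), 73--96.
\bibitem{Lan} E. C. Lance, Cohomology and perturbations of nest algebras, \emph{Proc. London Math. Soc.} 43 (1981), 334--356.
\bibitem{LL} C. Laurie and W. E. Longstaff, A note on rank one operators in reflexive algebras, \emph{Proc. Amer. Math. Soc.} 89 (1983), 293--297.
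\bibitem{Lon} W. E. Longstaff, Strongly reflexive lattices, \emph{J. London Math. Soc.} 11 (1975), 491--498.
\bibitem{Lyk} Z. A. Lykova, Relative cohomology of Banach algebras, \emph{J. Operator Theory} 41 (1999), 23--53.
\bibitem{Pow} S. C. Power, Homology for operator algebras I: Spectral homology for reflexive algebras, arXiv:funct-an/9405004 (1994).
\bibitem{Ran} G. N. Raney, Tight Galois connections and complete distributivity, \emph{Trans. Amer. Math. Soc.} 97 (1960), 418--426.
\end{thebibliography}

\end{document}
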